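\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathbb{H}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\am}{am}

\begin{document}

\title[CMC cylinders from a transport equation]{Explicit CMC cylinders and
same--lobed multibubbletons from a transport equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Cho, Leschke and Ogata on Darboux
transforms of Delaunay surfaces: the explicit parametrisation, the closing
condition on multiple covers, and the existence of same--lobed CMC
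multibubbletons. In a suitable frame, one component of a parallel section
solves an oscillator equation and a transport equation, and these two scalar
equations determine the section.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Delaunay surfaces, the rotational surfaces of constant
mean curvature (CMC) $H=1$, and those of their Darboux transforms which are
CMC again. Such a transform is given algebraically by a parallel section of a
flat connection $d_\mu$ with real spectral parameter $\mu$, see \cite{CLP}. In
general it does not close around the axis. The parameters for which all
parallel sections have a multiplier, so that all transforms close, are the
\emph{resonance points}.

Sterling and Wente \cite{SW} found the resulting \emph{bubbletons} for the
round cylinder and its multiple covers. Periodic transforms of other Delaunay
surfaces were obtained by Corro, Ferreira and Tenenblat \cite{CFT} with
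Ribaucour transformations, and by Kobayashi \cite{Ko} with loop groups, see
also \cite{KRS}. Cho, Leschke and Ogata \cite{CLO} proved three results for a
Delaunay surface of arbitrary necksize. They expressed its CMC Darboux
transforms by elliptic functions and integrals, they determined the resonance
points on every multiple cover, and they combined these resonance points to
build multibubbletons whose bubbles all have the same number of lobes
\cite[Theorems 3.1, 4.1 and 5.1]{CLO}.

Their proof diagonalises the connection along the parallel circles, treating a
double eigenvalue separately. It then derives two differential equations for
the scale of an eigenvector, shows that they are proportional, integrates one
of them, and extends the result across the zeros of a denominator. The
resonance points are read off from the solution.

We replace these steps by two one--line identities, \eqref{eq:one} and
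\eqref{eq:two}, which hold in a frame that diagonalises the tangent of the
parallel circles (Section~\ref{sec:delaunay}). The first says that a component
$u$ of a parallel section is a harmonic oscillation in the angle $y$. The
second says that $u$ solves a transport equation. Together they give
\[
u=\sqrt{w(x)}\;\eta(y+\sigma(x)),
\]
where $w$ and $\sigma$ are explicit and $\eta$ is any solution of the
oscillator equation (Theorem~\ref{thm:explicit}). No eigenvectors are needed,
the double eigenvalue is no exception, and at resonance points the formula has
no singularities. The closing condition requires only the first identity, and
for cylinders, unduloids and nodoids alike it is a single inequality
(Theorem~\ref{thm:closed}). Bianchi permutability then yields the
multibubbletons (Theorem~\ref{thm:same}).

Several ingredients are known. The reduction of the closing problem to an
equation with constant coefficients along a circle is due to the authors of
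\cite{CLO}, see also \cite{CLO2,CLO3}, and our first identity is equivalent to
their computation of the eigenvalues. Solutions of the form ``square root times
exponential of an integral'' go back to Hermite's work on Lam\'e's equation
\cite[Chapter XXIII]{WW} and are familiar for $2\times2$ Lax pairs \cite{Ka}.
The simplification here comes from the choice of frame and from solving for all
sections at once by transport. Section~\ref{sec:background} contains nothing
new.

\section{Background}\label{sec:background}

We fix the notation, which follows \cite{CLO}, and recall the two general
facts about Darboux transforms that we need.

\subsection{CMC surfaces and parallel sections}

Let $\R^3=\im\H$, and let $*\omega(\partial_x)=\omega(\partial_y)$,
$*\omega(\partial_y)=-\omega(\partial_x)$ for $1$--forms on $\R^2$. An
immersion $f:\R^2\to\R^3$ is conformal with Gauss map $N$ if
$*df=N\,df=-df\,N$. It has $H=1$ if and only if its parallel surface $g=f+N$
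satisfies $*dg=-N\,dg$, see \cite{BFLPP}.

Throughout, $\mu\in\R\setminus\{0,\pm1\}$ and
\[
a=\frac{\mu+\mu^{-1}}2,\qquad b=i\,\frac{\mu^{-1}-\mu}2,\qquad c=a-1 .
\]
Thus $a^2>1$, the number $b\ne0$ is imaginary, and
\begin{equation}\label{eq:bc}
b^2=1-a^2,\qquad b^2+c^2=-2c .
\end{equation}
A map $\alpha:\R^2\to\H$ is \emph{$d_\mu$--parallel} if
\begin{equation}\label{eq:parallel}
d\alpha=-df\,\beta,\qquad\text{where}\quad
\beta=\tfrac12(cN\alpha+\alpha b).
\end{equation}
For $H=1$ this connection is flat \cite{CLP}. Hence the parallel sections form
a two--dimensional vector space over $\C$, acting from the right, and a
non--trivial parallel section has no zeros.

Suppose that $f$ has period $2\pi m$ in $y$. A section has \emph{multiplier}
$h\in\C\setminus\{0\}$ if $\alpha(x,y+2\pi m)=\alpha(x,y)h$. We call $\mu$ a
\emph{resonance point on the $m$--fold cover} if every parallel section has a
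multiplier, that is, if the monodromy is scalar.

\subsection{Darboux transforms and permutability}

Let $\alpha\neq0$ be parallel. Since $|b|\ne|c|$, the map $\beta$ has no zeros,
and we can put
\begin{equation}\label{eq:T}
T=\alpha\beta^{-1},\qquad\text{so that}\quad
2T^{-1}=cN+\alpha b\alpha^{-1}\in\im\H .
\end{equation}
As in \cite{CLP,CLO}, the surfaces $f+T$ are the \emph{CMC Darboux transforms}
of $f$. (The omitted value $\mu=-1$ gives only $g$.) If $\alpha$ has a
multiplier, then $f+T$ has the period of $f$.

The second part of the following proposition is Bianchi permutability.

\begin{prop}[\cite{Bi,HP,CLP,Le}]\label{prop:bianchi}
Let $f$ have $H=1$ and let $g$ be an immersion. Let $\alpha_1\ne0$ be
$d_{\mu_1}$--parallel and $T=\alpha_1\beta_1^{-1}$.
\begin{enumerate}
\item[(i)] The transform $f_1=f+T$ is a conformal immersion with $H=1$, and its
parallel surface is an immersion.
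\item[(ii)] If $\alpha\ne0$ is $d_\mu$--parallel for $f$ and $a\ne a_1$, then
$\hat\alpha=\alpha-T\beta$ is non--trivial and $d_\mu$--parallel for $f_1$.
\end{enumerate}
\end{prop}

\begin{proof}
We include the standard argument. By \eqref{eq:bc} and \eqref{eq:parallel},
every parallel section satisfies $cN\beta-\beta b=c\alpha$, and hence
\[
2\,d\beta=c\,dN\alpha+df(cN\beta-\beta b)=c\,dg\,\alpha .
\]
Squaring $2T^{-1}-c_1N=\alpha_1b_1\alpha_1^{-1}$ gives
\begin{equation}\label{eq:distance}
T^2-TN-NT+2/c_1=0,\qquad\text{that is,}\quad |T-N|^2=1+2/c_1 .
\end{equation}

(i) Differentiating $T$ yields $df_1=-\frac{c_1}2\,T\,dg\,T$. So $f_1$ is a
conformal immersion with Gauss map $N_1=-TNT^{-1}=-T^{-1}NT$, and
$N_1=N-T-\frac2{c_1}T^{-1}$ by \eqref{eq:distance}. Therefore
$g_1=g-\frac2{c_1}T^{-1}$ and $dg_1=-\frac2{c_1}T^{-1}df\,T^{-1}$. Thus $g_1$
is an immersion with $*dg_1=-N_1dg_1$.

(ii) With $\hat\beta=\beta-\frac c{c_1}T^{-1}\alpha$ we have
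\begin{align*}
d\hat\alpha&=-df_1\,\beta-\tfrac c2\,T\,dg\,\alpha=-df_1\,\hat\beta,\\
cN_1\hat\alpha+\hat\alpha b&=cN_1\alpha+\alpha b+T(cN\beta-\beta b)
=c(N_1+T)\alpha+\alpha b=2\hat\beta .
\end{align*}
If $\hat\alpha=0$, then $\alpha\beta^{-1}=T$, and \eqref{eq:distance} for the
two sections forces $c=c_1$.
\end{proof}

\section{Darboux transforms of Delaunay surfaces}\label{sec:delaunay}

We now solve \eqref{eq:parallel} for the Delaunay surface with necksize
$r\le\frac12$, $r\ne0$. This is a nodoid for $r<0$, an unduloid for
$0<r<\frac12$, and a cylinder for $r=\frac12$. With $\kappa=r(1-r)$ and
$M=(1-2r)/(1-r)^2$ it is given by
\[
f(x,y)=ip(x)+jq(x)e^{-iy},\qquad q=(1-r)\dn((1-r)x\,|\,M),\qquad
p'=q^2+\kappa .
\]
The differential equation of $\dn$ gives $p'^2+q'^2=q^2$ and $q''=q(1-2p')$.
For $z=p'+iq'$ this means
\begin{equation}\label{eq:z}
|z|=q,\qquad z'=iq(1-2z).
\end{equation}
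The parallel surface is an immersion, as
$dg=\kappa q^{-2}(f_x\,dx-f_y\,dy)$.

Since $f_xN=-f_y$ and $f_yN=f_x$, equation \eqref{eq:parallel} reads
\begin{equation}\label{eq:xy}
2\alpha_x=cf_y\alpha-f_x\alpha b,\qquad 2\alpha_y=-cf_x\alpha-f_y\alpha b .
\end{equation}
We use the frame $F=e^{iy/2}(i+k)$. Conjugation by $i+k$ exchanges $i$ and $k$
and reverses $j$. As $f=e^{iy/2}(ip+jq)e^{-iy/2}$, it follows that
\[
F^{-1}f_xF=k\bar z,\qquad F^{-1}f_yF=iq,\qquad F^{-1}F_y=k/2 .
\]
Write $\alpha=F(u+kv)$ with complex functions $u,v$, and put $w=1+cz$. Then
\eqref{eq:xy} becomes
\begin{equation}\label{eq:system}
\binom uv_{\!x}=\frac12\begin{pmatrix}icq&bz\\-b\bar z&-icq\end{pmatrix}
\binom uv,\qquad
\binom uv_{\!y}=\frac12\begin{pmatrix}-ibq&w\\-\bar w&ibq\end{pmatrix}
\binom uv=:B(x)\binom uv .
\end{equation}
By \eqref{eq:bc} and \eqref{eq:z} the coefficients satisfy the two identities
\begin{gather}
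|w|^2+b^2q^2=1+2c(p'-q^2)=1+2c\kappa=:t^2,\label{eq:one}\\
iq\,(cw+b^2z)=icq\,(1-2z)=w'.\label{eq:two}
\end{gather}
Here $t$ is a real or imaginary constant. The first identity says that
$B^2=-t^2/4$. The second is what appears when $v$ is eliminated from the top
rows of \eqref{eq:system}. So $u$ solves
\begin{equation}\label{eq:scalar}
u_{yy}=-\tfrac{t^2}4\,u,\qquad 2w\,u_x-2bz\,u_y=w'u .
\end{equation}

We can divide by $w$ for all but one value of $a$. Indeed, $w=0$ requires
$q'=0$, hence $p'\in\{1-r,r\}$, and $c=-1/p'$. The case $p'=1-r$ would give
$|a|=|r|/(1-r)\le1$, which is excluded. In particular
$w_0=w(0)=1+c(1-r)\ne0$. The case $p'=r$ gives $a=1-1/r$. Then $t^2=2r-1<0$
and $w$ vanishes exactly at the necks.

Put $U=u/\sqrt w$ and $\sigma(x)=b\int_0^x z/w\,dx$. The second equation of
\eqref{eq:scalar} is the transport equation
\[
U_x=\sigma'\,U_y .
\]
By the first, $U$ extends to an entire function of $y$, and the transport
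equation persists for complex $y$. So $U(x,y-\sigma(x))$ does not depend on
$x$. In other words, $u=\sqrt w\,\eta(y+\sigma)$ with $\eta=U(0,\cdot)$, and
$v=(2u_y+ibqu)/w$ by \eqref{eq:system}. For $a=1-1/r$ the same argument
applies along a path in the complex $x$--plane that bypasses the necks, because
the coefficients of \eqref{eq:system}, and hence its solutions, extend
holomorphically to a strip around $\R$.

The linear map $\alpha\mapsto\eta$ is injective. Its domain and the solution
space of $\eta''=-\frac{t^2}4\eta$ both have dimension two, so every solution
$\eta$ occurs.

It remains to evaluate $\sigma$. From $z\bar w=aq^2+\kappa+iq'$ and
\eqref{eq:one} we get
\begin{equation}\label{eq:sigmaprime}
\sigma'=b\,\frac{aq^2+\kappa+iq'}{t^2-b^2q^2}
=-\frac ab+\frac{a+\kappa c^2}{b\,(t^2-b^2q^2)}+\frac{ibq'}{t^2-b^2q^2}.
\end{equation}
Since $q^2=(1-r)^2-(1-2r)\sn^2$, we have $t^2-b^2q^2=w_0^2(1-\varrho\sn^2)$
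with $\varrho=(a^2-1)(1-2r)/w_0^2$. The middle term thus integrates to the
incomplete elliptic integral of the third kind $\Pi$, and the last term to an
elementary function of $q$. We have proved:

\begin{theorem}\label{thm:explicit}
Let $f$ be a Delaunay surface and $\mu\in\R\setminus\{0,\pm1\}$. The
$d_\mu$--parallel sections are exactly
\[
\alpha=e^{iy/2}(i+k)\left(\sqrt w\,\eta(y+\sigma)
+k\,\frac{2\eta'(y+\sigma)+ibq\,\eta(y+\sigma)}{\sqrt w}\right),
\qquad \eta''=-\frac{t^2}4\,\eta,
\]
where $w=1+c(p'+iq')$, $t^2=1+2c\kappa$ and
\[
\sigma=-\frac{ax}b
+\frac{a+\kappa c^2}{b(1-r)w_0^2}\,\Pi\big(\varrho;\am((1-r)x\,|\,M)\,|\,M\big)
+ib\int_{1-r}^{q}\frac{ds}{t^2-b^2s^2}.
\]
The formula is regular on all of $\R^2$ unless $a=1-1/r$. In that case it holds
away from the necks, with $\sqrt w$ and $\sigma$ continued analytically around
them.

By \eqref{eq:T}, all CMC Darboux transforms of $f$ are therefore explicit in
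terms of elementary functions, Jacobi elliptic functions and $\Pi$.
\end{theorem}

\begin{rem}
Although we do not need it, the form in which \cite[Theorem 3.1]{CLO} lists the
sections is quickly recovered. For $s=\pm t\ne0$ the section with
$\eta=e^{isy/2}$ is $e^{iy/2}(\psi_0+j\psi_1)e^{isy/2}$ with complex functions
$\psi_0,\psi_1$ of $x$. Put $D=1+cp'+s$. The $\C$--part of the second and the
$j\C$--part of the first equation in \eqref{eq:xy} are
\[
D\psi_0=(bq-icq')\psi_1,\qquad 2\psi_1'=ibp'\psi_1-(bq'+icq)\psi_0 .
\]
As $(bq'+icq)(bq-icq')=ibcp'^2-D'$, we get
$2D\psi_1'=(D'+ib(1+s)p')\psi_1$. Hence, up to a constant factor on each
interval where $D\ne0$,
\[
\psi_0+j\psi_1=(bq-icq'+jD)\,D^{-1/2}
\exp\left(\frac{ib(1+s)}{2c}\Big(x-(1+s)\int\frac{dx}D\Big)\right).
\]
Since $D=D(0)-c(1-2r)\sn^2$, this is their formula. (For imaginary $t$ their
$\sqrt{|D|}$ has to be read as $\sqrt D$.)
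\end{rem}

\section{Closed CMC cylinders on multiple covers}\label{sec:closed}

To decide when the transforms close, we need only $B^2=-t^2/4$. Since
$F(y+2\pi m)=(-1)^mF(y)$, the monodromy on the $m$--fold cover is
\[
(-1)^me^{2\pi mB}=(-1)^m\Big(\cos(\pi mt)+\frac{2\sin(\pi mt)}t\,B\Big),
\]
where the quotient means $2\pi m$ for $t=0$. The matrix $B$ is trace--free, and
it is non--zero because $bq\ne0$. So the monodromy is scalar if and only if
$mt$ is a non--zero integer.

Conversely, a number $t>0$ comes from a parameter
$\mu\in\R\setminus\{0,\pm1\}$ if and only if $a=1+(t^2-1)/(2\kappa)$ satisfies
$a^2>1$. As $1-4\kappa=(1-2r)^2$, we have
\[
4\kappa^2(a^2-1)=(t^2-1)\big(t^2-(1-2r)^2\big).
\]
Accordingly, we call a pair $(m,n)$ of coprime positive integers
\emph{admissible} if
\[
\Big(\frac nm-1\Big)\Big(\frac nm-(1-2r)\Big)>0 .
\]
Written out, this is the list of cases in \cite{CLO}:
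\[
\begin{array}{l@{\qquad}l}
r<0: & n<m\quad\text{or}\quad n>m(1-2r),\\[2pt]
0<r<\frac12: & n>m\quad\text{or}\quad n<m(1-2r),\\[2pt]
r=\frac12: & n>m.
\end{array}
\]
Together with Proposition~\ref{prop:bianchi}(i), this proves:

\begin{theorem}\label{thm:closed}
Let $f$ be a Delaunay surface with necksize $r$, and let $(m,n)$ be admissible.
Then both values
\[
\mu_n^m=a\pm\sqrt{a^2-1},\qquad a=1+\frac{n^2-m^2}{2r(1-r)\,m^2},
\]
lie in $\R\setminus\{0,\pm1\}$ and are resonance points on the $m$--fold cover.
Every Darboux transform with parameter $\mu_n^m$ is a CMC immersion that closes
on this cover. There are no other resonance points in $\R\setminus\{0,\pm1\}$
on any finite cover.
\end{theorem}

Let $t=n/m$, and let $\alpha_\pm$ be the sections with $\eta=e^{\pm ity/2}$.
They satisfy
\[
\alpha_\pm(x,y)=e^{iy/2}\alpha_\pm(x,0)e^{\pm ity/2},
\]
so each gives a surface of revolution. The transforms given by
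$\alpha=\alpha_+h_++\alpha_-h_-$ with $h_\pm\in\C\setminus\{0\}$ are the
\emph{bubbletons with $n$ lobes}. For these sections
\begin{equation}\label{eq:rotation}
\alpha(x,y+\theta)=\pm e^{i\theta/2}\alpha(x,y)\qquad
\text{whenever }\theta\in\tfrac{2\pi m}n\,\mathbb Z .
\end{equation}

\begin{rem}
The lobes and the dihedral symmetry described in \cite{CLO} can be verified as
follows.

For fixed $x$, the complex line of $e^{-iy/2}\alpha$ is spanned by
$\alpha_+(x,0)h_+e^{ity}+\alpha_-(x,0)h_-$, and \eqref{eq:T} maps complex lines
to points of $\R^3$ by a M\"obius map. So as $y$ runs through $[0,2\pi m]$, the
displacement $e^{-iy/2}Te^{iy/2}$, seen from the rotating frame, goes exactly
$n$ times around a circle. If $n>m$, then $c\kappa>0$ and hence $a\kappa>0$. By
\eqref{eq:sigmaprime}, $\im\sigma'$ is then bounded away from zero. Thus one of
$\alpha_\pm$ dominates at each end, and the lobes are localised in $x$.

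By \eqref{eq:rotation} the bubbleton is invariant under a rotation of order
$n$. Moreover, $f(x,-y)=kf(x,y)k$, the same holds for $N$, and $bj=-jb$. So
$\alpha^*(x,y)=k\alpha(x,-y)j$ is parallel, with $\beta^*=-k\beta(x,-y)j$, and
gives the mirror image of the transform. This antilinear involution preserves
the lines of $\alpha_+$ and $\alpha_-$, and after rescaling it fixes both
sections. A shift of $y$ makes $h_+/h_-$ real, and then the bubbleton is its
own mirror image.
\end{rem}

\section{Same--lobed multibubbletons}\label{sec:same}

Finally, we fix $n$ and let the cover vary. Let $\varphi(n)$ be the number of
admissible pairs $(m,n)$ with $m<n$. For $r>0$ and $n>1$ this is Euler's
totient. Given $1\le l\le\varphi(n)$, choose $l$ such pairs
$(m_1,n),\dots,(m_l,n)$, and for each a section $\alpha_\nu$ that gives a
bubbleton with $n$ lobes. The values $a_1,\dots,a_l$ are distinct, because the
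$m_\nu$ are.

Transform $f$ by $\alpha_1$, and replace the remaining sections by
$\alpha_\nu-T\beta_\nu$. By Proposition~\ref{prop:bianchi} we again have a CMC
immersion with immersed parallel surface, together with non--trivial parallel
sections for $\mu_2,\dots,\mu_l$. So the step can be repeated. After $l$ steps
we reach a CMC immersion $\hat f$. As in \cite{CLO}, this iterated transform is
what is meant by a \emph{multibubbleton with $l$ bubbles of $n$ lobes each}.

To see that $\hat f$ closes, let $L$ be the least common multiple of the
$m_\nu$, and put $\theta=2\pi L/n$ and $R=e^{i\theta/2}$. By
\eqref{eq:rotation}, the shift $y\mapsto y+\theta$ acts by
\[
f\mapsto RfR^{-1},\qquad \alpha_\nu\mapsto\pm R\alpha_\nu .
\]
It then sends $\beta_\nu$ to $\pm R\beta_\nu$, with the same sign, and $T$ to
$RTR^{-1}$. Hence the same rule holds for $f+T$ and $\alpha_\nu-T\beta_\nu$,
and by induction $\hat f(x,y+\theta)=R\hat f(x,y)R^{-1}$. Since $L$ and $n$ are
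coprime, this rotation has order $n$. In particular $\hat f$ has period
$n\theta=2\pi L$, and we have shown:

\begin{theorem}\label{thm:same}
For every Delaunay surface and every $1\le l\le\varphi(n)$ there is a CMC
multibubbleton with $l$ bubbles of $n$ lobes each. It is immersed, closes on
the $L$--fold cover, and is invariant under a rotation of order $n$ about the
axis.
\end{theorem}

\end{document}
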